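\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[margin=22mm]{geometry}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\title{Optimal Spending of the Resampling Risk\\ in Sequential Monte Carlo Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many steps a Monte Carlo test needs if its resampling
risk is to be at most $\epsilon$ for every $p$-value. As the $p$-value
approaches the threshold, the best possible bound on the expected number
of steps, in units of Kullback--Leibler information, consists of an
iterated logarithm, a triple logarithm with coefficient $5/2$, and the
constant $\frac12\log(4e/\pi)$, all multiplied by $1-2\epsilon$. Gandy's
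algorithm attains this bound with an explicit spending sequence. The same
sequence is optimal on average, up to a bounded term, as $\epsilon\to0$.
More generally, a single integral equation decides which Lipschitz bounds
can be attained by any algorithm, and each such bound can be attained by
choosing a spending sequence. This description is exact up to a constant
that does not depend on $\epsilon$, and up to $o(1)$ at the threshold.
\end{abstract}

\section{Introduction}

Suppose that the $p$-value $p$ of a test is accessible only through
simulation. Each replicate of the test statistic yields a Bernoulli
variable with parameter $p$, and from these we have to decide whether
$p\le\alpha$ or $p>\alpha$. The probability of a wrong decision is called
the resampling risk. \citet{Gandy} gave an open-ended algorithm that keeps
this risk below a prescribed $\epsilon$ for all $p$, and proved that its
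number of steps $\tau$ has finite expectation for $p\ne\alpha$. The
algorithm depends on a spending sequence, whose best choice was left open.

In this article we replace finiteness by optimal bounds. The natural scale
for them is
\[
W(p)=I(p)\,\E_p(\tau),\qquad
I(p)=p\log\frac p\alpha+(1-p)\log\frac{1-p}{1-\alpha}.
\]
We show that, over all algorithms with resampling risk at most $\epsilon$,
\begin{equation}\label{eq:main}
\min\ \limsup_{p\to\alpha}\left\{\frac{W(p)}{1-2\epsilon}
-\log\log\frac1{|p-\alpha|}-\frac52\log\log\log\frac1{|p-\alpha|}\right\}
=\frac12\log\frac{4e}{\pi}.
\end{equation}
The minimum is attained by Gandy's algorithm with an explicit spending
sequence. Behind \eqref{eq:main} is a description of all attainable
Lipschitz bounds on $W$. It also covers small $\epsilon$, and the range in
which $\epsilon$ and $|p-\alpha|$ are both small.

The leading term in \eqref{eq:main} is classical. \citet{Farrell} proved
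that $\limsup W(p)/\log\log(1/|p-\alpha|)$ is at least
$\P_\alpha(\tau=\infty)$. Asymptotic formulas for particular tests of power
one, including tests that attain this leading term, were developed by
\citet{RS73,RS74}, \citet{Lai} and \citet{JL}. We know of no earlier upper
and lower bounds that agree beyond the leading term.

More recently, \citet{ARR} extended the order of Farrell's bound to
nonparametric hypotheses, and named higher-order optimality as an open
direction. \citet{Orabona} determined, for bounded observations, which
mixture tests attain $\log(1/\epsilon)+\log\log(1/|p-\alpha|)$ up to a
factor $1+o(1)$, uniformly as $\epsilon\to0$, and proved a matching minimax
bound. These two papers treat more general observations than we do, but
with multiplicative errors. Our errors are additive.

For alternatives bounded away from the null hypothesis, \citet{Pollak}
showed that mixture rules are almost minimax as $\epsilon\to0$; see also
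\citet{FT}. The term $\frac12\log\log(1/\epsilon)$ below is the one found
there. What we add in this regime is that a spending sequence achieves it,
with a bound that remains valid up to the threshold.

Within the literature on Monte Carlo tests, \citet{DGH} compared Gandy's
algorithm with a mixture rule and tuned the spending sequence empirically.

Section~\ref{sec:results} recalls the algorithm and states the results.
Section~\ref{sec:remarks} treats general spending sequences and comments on
the scope of the theorems, and Section~\ref{sec:app} gives three
applications. All longer proofs are in the appendix.

\section{The Algorithm and Key Results}\label{sec:results}

Let $X_1,X_2,\dots$ be independent Bernoulli variables with parameter $p$,
and let $S_n=X_1+\dots+X_n$. Throughout, $0<\alpha<1$,
$0<\epsilon\le1/4$, and
\[
q=1-2\epsilon,\quad k=\log\frac1\epsilon,\quad \sigma^2=\alpha(1-\alpha),
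\quad u=\log\frac1{|p-\alpha|},\quad v=\log(e+u).
\]
An \emph{algorithm} is a possibly randomized stopping time $\tau$ together
with a decision taken when $\tau<\infty$. It has \emph{risk at most
$\epsilon$} if, for every $p$, it stops with the wrong decision with
probability at most $\epsilon$.

A \emph{spending sequence}, in the spirit of \citet{LD}, is a
non-decreasing sequence $\epsilon_n\in[0,\epsilon)$ with limit $\epsilon$.
We write $\delta_n=\epsilon_n-\epsilon_{n-1}$. Gandy's algorithm stops at
$\tau=\inf\{n:S_n\ge U_n\text{ or }S_n\le L_n\}$, where $U_1=2$, $L_1=-1$
and, for $n\ge2$,
\begin{align*}
U_n&=\min\{j:\P_\alpha(\tau\ge n,S_n\ge j)
 +\P_\alpha(\tau<n,S_\tau\ge U_\tau)\le\epsilon_n\},\\
L_n&=\max\{j:\P_\alpha(\tau\ge n,S_n\le j)
 +\P_\alpha(\tau<n,S_\tau\le L_\tau)\le\epsilon_n\}.
\end{align*}
It decides by comparing $S_\tau/\tau$ with $\alpha$.
\citet[Theorems 1 and 2 and their proofs]{Gandy} showed that if
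$\log\delta_n=o(n)$, then $L_n<U_n$ and the risk is at most $\epsilon$.
All sequences used below satisfy this condition.

Our choice of spending sequence is
\begin{equation}\label{eq:star}
\epsilon_n^*=\frac\epsilon2\left(\frac{\lambda_n}{1+\lambda_n}
+\frac{\epsilon\lambda_n}{1-3\epsilon+\epsilon\lambda_n}\right),
\qquad \lambda_n=\log\log\left(e+\frac nk\right).
\end{equation}

\begin{theorem}\label{th:upper}
Gandy's algorithm with the sequence \eqref{eq:star} has risk at most
$\epsilon$ and the following properties.
\begin{itemize}
\item[(a)] There is a constant $C$, depending only on $\alpha$, such that
for all $\epsilon$ and all $p\in(0,1)\setminus\{\alpha\}$,
\[
W(p)\le k+\tfrac12\log k+v+\tfrac52\log v+C\log\frac1{p(1-p)}.
\]
\item[(b)] As $p\to\alpha$,
\[
W(p)\le q\left(v+\tfrac52\log v+\tfrac12\log(4e/\pi)\right)+o(1).
\]
\end{itemize}
\end{theorem}

The next theorem shows that neither the dependence on $\epsilon$ in (a) nor
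the constant in (b) can be improved. Since $v=\log u+o(1)$, the two
theorems together give \eqref{eq:main}.

\begin{theorem}\label{th:lower}
Every algorithm with risk at most $\epsilon$ satisfies
\begin{itemize}
\item[(a)] $\int_0^1W(p)\,dp\ge k+\frac12\log k-C$, where $C$ depends only
on $\alpha$;
\item[(b)] $\limsup_{p\to\alpha}\{W(p)/q-v-\frac52\log v\}
\ge\frac12\log(4e/\pi)$.
\end{itemize}
\end{theorem}

An algorithm can be made faster at some values of $p$ at the expense of
others. Our last theorem describes this trade-off. Put
$u_0=\log(2/\min(\alpha,1-\alpha))$. Let $c\ge1$ and $u_1\ge u_0$, and let
$g:[u_1,\infty)\to[c,\infty)$ be Lipschitz with constant $c$. We call $g$
\emph{affordable} if the equation
\begin{equation}\label{eq:budget}
Q(u)=q+\int_u^\infty F(g(s),Q(s))\,ds,\qquad
F(g,Q)=2\sqrt{\frac{gQ}{\pi e}}\;e^{-g/Q},
\end{equation}
has a solution $Q:[u_1,\infty)\to[q,1]$.

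\begin{theorem}\label{th:char}
There is a constant $C_0$, depending only on $\alpha$ and $c$, with the
following properties.
\begin{itemize}
\item[(a)] If some algorithm with risk at most $\epsilon$ satisfies
$W(p)\le g(u)-C_0(|p-\alpha|+g(u)^{-1/8})$ whenever $u\ge u_1$, then $g$ is
affordable.
\item[(b)] If $g$ is affordable, then for some spending sequence Gandy's
algorithm satisfies $W(p)\le g(u)+C_0$ whenever $u\ge u_1$.
\item[(c)] If $g$ is affordable, then for some spending sequence Gandy's
algorithm satisfies $W(p)\le g(u)+o(1)$ as $p\to\alpha$.
\end{itemize}
\end{theorem}

Thus little is lost by restricting attention to spending sequences.
Whatever Lipschitz bound another algorithm achieves, one of them achieves
it too, up to a constant that is uniform in $\epsilon$. Near the threshold
this constant can be made arbitrarily small.

\section{Remarks}\label{sec:remarks}

\subsection{General Spending Sequences}

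Call a spending sequence \emph{regular} if $\delta_n>0$ for $n\ge2$ and,
for some $c$, we have $|\log(\delta_m/\delta_n)|\le c|\log(m/n)|+o(1)$ as
$\min(m,n)\to\infty$. For large $n$ put
\[
\Lambda_n=\log\frac q{n\delta_n},\qquad
\Gamma_n=\Lambda_n+\frac12\log\frac{\Lambda_n}{4\pi}.
\]

\begin{proposition}\label{pr:reg}
Consider Gandy's algorithm with a regular spending sequence.
\begin{itemize}
\item[(a)] Both $U_n-n\alpha$ and $n\alpha-L_n$ are at most
$\sigma\sqrt{2n(\Gamma_n+o(1))}$ as $n\to\infty$.
\item[(b)] If $t=t(p)\to\infty$ are integers with $tI(p)/\Lambda_t\to1$ as
$p\to\alpha$, then
\[
W(p)\le(1-2\epsilon_t)(\Gamma_t-\tfrac12)+o(1).
\]
\end{itemize}
\end{proposition}

\subsection{Where the Coefficient 5/2 Comes From}

Proposition~\ref{pr:reg} shows that unspent risk has a price. The factor
$1-2\epsilon_t$ exceeds $q$ by $2(\epsilon-\epsilon_t)$, and it multiplies
a term of size at least about $\log\log t$. To keep this price bounded,
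$\epsilon-\epsilon_t$ has to be $O(1/\log\log t)$. With
$\epsilon-\epsilon_t$ of this order, $\Lambda_t$ is $v+2\log v+O(1)$, and
passing to $\Gamma_t$ adds another $\frac12\log v$. The best constant is
obtained for
\begin{equation}\label{eq:rate}
\delta_n\sim\frac{q}{2n\log n\,(\log\log n)^2}.
\end{equation}

\subsection{Scope}

The restriction $\epsilon\le1/4$ is inherited from Theorem 2 of
\citet{Gandy}. For $1/4<\epsilon<1/2$ one can decide according to the
boundary that is hit, which has risk at most $\epsilon$ by his Theorem 1.
The proofs of Proposition~\ref{pr:reg} and Theorem~\ref{th:lower}(b) are
unchanged, except that constants then depend on $\epsilon$. So
\eqref{eq:main} holds for all $\epsilon<1/2$, and any spending sequence
satisfying \eqref{eq:rate} attains the minimum.

The lower bounds concern an average and an upper limit. This is to be
expected, as an algorithm can be tuned to an individual value of $p$. We
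have not computed the constants $C$ and $C_0$. Iterated logarithms grow
very slowly, and we do not claim that \eqref{eq:star} is the fastest choice
for the values of $p$ and $\epsilon$ met in practice.

\section{Applications}\label{sec:app}

\subsection{The Default Spending Sequence}

The sequence $\epsilon_n=\epsilon n/(n+1000)$ used by \citet{Gandy} is
regular, with $\Lambda_n=\log n+O(1)$. Proposition~\ref{pr:reg} gives
$U_n-L_n\le(2\sigma+o(1))\sqrt{2n\log n}$, in line with his numerical
observation, and $W(p)\le(2q+o(1))u$.

The order $u$ is correct. In the notation of the appendix, take
$m=\lfloor1/(uI)\rfloor$ and $t=u/(2I)$. Then $\P_p(\tau>m)\ge q-o(1)$ by
\eqref{eq:pinsker} and \eqref{eq:q}, while
$\P_\alpha(m<\tau<\infty)=O(m^{-1/2})=e^{-u+o(u)}$ by \eqref{eq:unspent}.
A change of measure and \eqref{eq:hoeff} give
\[
\P_p(m<\tau\le t)\le e^{2u/3}\P_\alpha(m<\tau<\infty)
+\P_p\Big(\max_{n\le t}\ell_n>2u/3\Big)\to0.
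\]
Hence $W(p)\ge(q/2-o(1))u$. Near the threshold, the default sequence is
therefore slower than \eqref{eq:star} by an unbounded factor.

\subsection{Gandy's Optimality Criterion}

\citet[Section 3.2]{Gandy} proposed to minimize the integral over $p$ of
the ratio of $\E_p(\tau)$ to the expected length of the sequential
probability ratio test, for which he used Wald's approximation
$q\log((1-\epsilon)/\epsilon)/I(p)$. The terms depending on $p$ in
Theorem~\ref{th:upper}(a) are integrable. Together with
Theorem~\ref{th:lower}(a), this shows that the infimum of his criterion
over all algorithms is
\[
1+\frac{\frac12\log\log(1/\epsilon)+O(1)}{\log(1/\epsilon)}
\qquad(\epsilon\to0),
\]
and that \eqref{eq:star} attains it to this accuracy.

\subsection{Tests of Power One}

In the one-sided problem one requires $\P_p(\tau<\infty)\le\epsilon$ for
$p\le\alpha$ and studies $W(p)$ for $p>\alpha$. Remove the lower boundary
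and put $q=1-\epsilon$. Our proofs change in two places. In
\eqref{eq:unspent} and Proposition~\ref{pr:reg}, $2\epsilon_n$ becomes
$\epsilon_n$. In \eqref{eq:integrate} we integrate over one side of
$\alpha$ only, so that $F$ becomes $F/2$. Consequently \eqref{eq:main}
holds for $p\downarrow\alpha$ with $1-\epsilon$ in place of $1-2\epsilon$
and with right-hand side $\frac12\log(e/\pi)$. The minimum is attained by
spending at twice the rate \eqref{eq:rate}.

\section{Conclusions}

The cost of a uniform bound on the resampling risk is governed by equation
\eqref{eq:budget}. It identifies the attainable Lipschitz bounds on the
expected number of steps, and Gandy's recursion realizes them. In
particular, changing nothing but the spending sequence gives an algorithm
whose behaviour at the threshold is optimal down to the constant term.

\appendix
\section{Proofs}

Let $p\in(0,1)\setminus\{\alpha\}$. We write $I=I(p)$,
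$\Delta=|p-\alpha|$, $Z_n=S_n-np$ and
\[
\theta=\log\frac{p(1-\alpha)}{\alpha(1-p)},\qquad
J=\alpha\log\frac\alpha p+(1-\alpha)\log\frac{1-\alpha}{1-p},\qquad
\ell(n,x)=nI+\theta(x-np).
\]
Then $\ell_n=\ell(n,S_n)$ is the log-likelihood ratio of $p$ against
$\alpha$. The letter $C$ denotes positive constants that may change from
line to line. They depend only on $\alpha$ and on the constants $c,\kappa$
in the statement being proved.

We use the elementary bounds
\[
2\Delta^2\le I\le\Delta^2/\sigma^2,\quad
2\Delta^2\le J\le\frac{\Delta^2}{p(1-p)},\quad
1-e^{-|\theta|}\ge\Delta/2,\quad \theta^2p(1-p)\le CI,
\]
and $\ell_{n+1}-\ell_n\le C$. For $u\ge u_0$, the quantities $I$ and $J$
equal $e^{O(\Delta)}\Delta^2/(2\sigma^2)$, and
$|\theta|=e^{O(\Delta)}\Delta/\sigma^2$. For a stopping time $T$ with finite
mean, Wald's identities give $\E_pZ_T=0$, $\E_pZ_T^2=p(1-p)\E_pT$ and
$\E_p\ell_T=I\E_pT$. Pinsker's inequality and the maximal inequality of
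\citet{Hoeffding} give, for $m\ge0$ and $N,z>0$,
\begin{gather}
|\P_p(\tau>m)-\P_\alpha(\tau>m)|\le\sqrt{mI/2},\label{eq:pinsker}\\
\P_p\Big(\max_{n\le N}\pm Z_n\ge z\Big)\le e^{-2z^2/N}.\label{eq:hoeff}
\end{gather}
Finally, every algorithm with risk at most $\epsilon$ satisfies
\begin{equation}\label{eq:q}
\P_\alpha(\tau=\infty)\ge q.
\end{equation}
Indeed, the probability of stopping by step $n$ with a given decision is
continuous in $p$. For either decision it is at most $\epsilon$ on one side
of $\alpha$, and hence at $\alpha$.

The upper bounds rest on the following lemma. It treats the recursion for
$U_n$ as an obstacle problem, a point of view known from the inverse first
passage problem for diffusions \citep{CCCS}, and exhibits an explicit
supersolution.

\begin{lemma}\label{le:boundary}
Consider Gandy's algorithm. Let $1\le m<n$,
$0<\delta\le\min_{m<j\le n}\delta_j$,
$b\ge\max_x\P_p(\tau>m,S_m=x)$ and $M=(n-m)J$. Put
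\[
a=\log\frac{bJ}{\delta(1-e^{-|\theta|})}+\frac{1+\log(1+M)}M.
\]
Then $\ell(n,U_n-1)<a$ if $p>\alpha$, and $\ell(n,L_n+1)<a$ if $p<\alpha$.
In particular $\ell_n<a$ on $\{\tau>n\}$. Moreover, for all $n\ge2$,
\begin{equation}\label{eq:unspent}
\P_\alpha(\tau>n)\le1-2\epsilon_n+C/\sqrt n.
\end{equation}
\end{lemma}

\begin{proof}
Replacing $X_i$ by $1-X_i$ exchanges the boundaries, so we may assume
$p>\alpha$. For integers $x$ let
\begin{align*}
K_j(x)&=\P_\alpha(\tau>j,S_j\ge x)
 +\P_\alpha(\tau\le j,S_\tau\ge U_\tau)-\epsilon_j,\\
\tilde K_j(x)&=\P_\alpha(\tau\ge j,S_j\ge x)
 +\P_\alpha(\tau<j,S_\tau\ge U_\tau)-\epsilon_j.
\end{align*}
Let $j\ge2$. Then $\tilde K_j(x)=\E_\alpha K_{j-1}(x-X_1)-\delta_j$, and
$\tilde K_j(x)\le0$ if and only if $x\ge U_j$. For $x\ge U_j$ we have
$K_j(x)=\tilde K_j(U_j)\le0$, and for $x<U_j$ we have
$K_j(x)\le\tilde K_j(x)$. Thus $K_j\le\max(\tilde K_j,0)$.

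Let $\phi(y)=e^y-1-y$ for $y\ge0$ and $\phi(y)=0$ for $y<0$. Since
$\E_\alpha e^{\ell_1}=1$ and $\E_\alpha\ell_1=-J$,
\begin{equation}\label{eq:phi}
\E_\alpha\phi(y+\ell_1)\le\phi(y)+J\qquad\text{for all real }y.
\end{equation}
For $y\ge0$ this follows from $\phi(z)\le e^z-1-z$, and for $y<0$ from the
case $y=0$ and monotonicity. Put $\mu=\log(1+M)$ and $\rho=M/(1+M)$.
Maximizing over $y$ shows that $\rho e^y\le\phi(y)+\mu$. Let
$B=b/(1-e^{-\theta})$ and $A=\delta/(J(1+\mu/M))$, define $a'$ by
$B=\rho Ae^{a'}$, and set
\[
V_j(x)=A\,\phi(a'-\ell(j,x))+A\mu\,\frac{n-j}{n-m},\qquad m\le j\le n.
\]
A change of measure gives
\[
K_m(x)\le\sum_{z\ge x}e^{-\ell(m,z)}\P_p(\tau>m,S_m=z)
\le Be^{-\ell(m,x)}\le V_m(x).
\]
As $\ell(j-1,x-X_1)=\ell(j,x)-\ell_1$, inequality \eqref{eq:phi} yields
\[
\E_\alpha V_{j-1}(x-X_1)\le V_j(x)+AJ(1+\mu/M)=V_j(x)+\delta.
\]
Since $V_j\ge0$, induction shows that $\tilde K_j\le V_j$ and $K_j\le V_j$
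for $m<j\le n$. Hence $V_n(U_n-1)\ge\tilde K_n(U_n-1)>0$, that is,
\[
\ell(n,U_n-1)<a'=\log(BJ/\delta)+\log(1+1/M)+\log(1+\mu/M)\le a.
\]

The inequality $\tilde K_n(U_n-1)>0$ also gives
$\P_\alpha(\tau\le n,S_\tau\ge U_\tau)>\epsilon_n-\P_\alpha(S_n=U_n-1)
\ge\epsilon_n-C/\sqrt n$. Adding the same bound for the lower boundary
proves \eqref{eq:unspent}.
\end{proof}

\begin{lemma}\label{le:uniform}
Let $y\ge1$, $t=y/I$ and $h=-\log(p(1-p))$. Suppose that for some
$c,\kappa>0$,
\[
\delta_j\ge\kappa\,t^{-1}\sqrt y\,e^{-y}\min(1,t/j)^c
\qquad\text{for all }j\ge\max(2,t/4).
\]
Then Gandy's algorithm satisfies $W(p)\le y\,\P_p(\tau>m)+Ch$ for every
integer $0\le m\le1/(2I)$.
\end{lemma}

\begin{proof}
Note that $h\ge\log4>1$. Let $n_0=\lceil t/2\rceil+1$. For $n\ge n_0$ apply
Lemma~\ref{le:boundary} between the steps $\lfloor n/2\rfloor$ and $n$. We
have $M\ge n\Delta^2\ge\sigma^2/2$, and the bound on the largest binomial
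probability allows $b=Ce^{h/2}/\sqrt n$. Since
$\Delta t/\sqrt{ny}\le\Delta\sqrt{2/I}\le1$, we obtain
\[
\ell_n<a_n:=y+c\log(1+n/t)+Ch\qquad\text{on }\{\tau>n\}.
\]
So $\tau\le T:=\inf\{n\ge n_0:\ell_n\ge a_n\}$. For $N\ge n_0$ put
$T'=\min(T,N)$. The increments of $\ell_n$ are bounded above, so
\[
\ell_{T'}\le y+\xi,\qquad \xi=Ch+c\log(1+T'/t)+(\ell_{n_0}-y)^+.
\]
From $n_0I\le y/2+2I$ we get
$(\ell_{n_0}-y)^+\le2I+\theta^2Z_{n_0}^2/(2y)$, which has mean at most $C$.
With $w=I\E_pT'$, Wald's identity and Jensen's inequality give
$w\le y+Ch+c\log(1+w/y)$. Hence $w\le2y+Ch$, and therefore
$\E_p\xi\le Ch$.

Let $A=\{\tau>m\}$. As $m\le n_0$, optional stopping gives
$\E_p(Z_{T'};A)=\E_p(Z_m;A)$. Thus
\[
I\E_p(T';A)=\E_p(\ell_{T'};A)-\theta\E_p(Z_m;A)
\le y\P_p(A)+Ch+|\theta|\sqrt{mp(1-p)}.
\]
The last term is at most $C$. Let $N\to\infty$ and use $\tau\le m+T1_A$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:reg}]
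Here constants may depend on the spending sequence. Regularity gives
$n\delta_n=O(\epsilon-\epsilon_{n-1})$, so $\Lambda_n\to\infty$. It also
gives $\Lambda_n=O(\log n)$ and
$|\Gamma_m-\Gamma_n|\le C|\log(m/n)|+o(1)$. By symmetry it suffices to
treat $U_n$ and $p>\alpha$.

(a) Write $\Lambda=\Lambda_n$. Apply Lemma~\ref{le:boundary} with
$p=\alpha+\sigma\sqrt{2\Lambda/n}$ and $m=n-\lceil n/\sqrt\Lambda\,\rceil$.
Then
\[
nJ=\Lambda+o(1),\qquad
\theta=\sigma^{-1}\sqrt{2\Lambda/n}\,\big(1+O(\sqrt{\Lambda/n})\big),
\qquad M\to\infty,
\]
and we can take $\delta\sim\delta_n$. Let $m_0=\lfloor n/\Lambda^2\rfloor$.
By \eqref{eq:pinsker} and \eqref{eq:unspent},
$\P_p(\tau>m_0)\le q+o(1)$. Independence of the increments and Stirling's
formula give
\[
\max_x\P_p(\tau>m,S_m=x)\le\P_p(\tau>m_0)\max_x\P_p(S_{m-m_0}=x)
\le\frac{q+o(1)}{\sigma\sqrt{2\pi n}}.
\]
With this $b$ we have
$a=\log\{q\sqrt\Lambda/(2\sqrt\pi\,n\delta_n)\}+o(1)=\Gamma_n+o(1)$. Since
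$\ell(n,x)=\theta(x-n\alpha)-nJ$, the lemma yields
\[
\frac{U_n-n\alpha}{\sigma\sqrt{2n}}
\le\frac{\Gamma_n+\Lambda+o(1)}{2\sqrt\Lambda}.
\]
The square of the right-hand side is
$\Gamma_n+(\Gamma_n-\Lambda)^2/(4\Lambda)+o(1)=\Gamma_n+o(1)$.

(b) Write $\Lambda=\Lambda_t$. Then $t\Delta^2/(2\sigma^2)\sim\Lambda$ and
$\Delta\Lambda\to0$. Fix $\eta>0$, and let
\[
Y_n=S_n-n\alpha,\quad b_n=\sigma\sqrt{2n(\Gamma_n+\eta)},\quad
t_1=\lceil t/2\rceil,\quad T=\inf\{n\ge t_1:Y_n\ge b_n\}.
\]
By (a), $\tau\le T$ when $p$ is close to $\alpha$. Uniformly in $n\ge t_1$,
\[
\Big(\frac{b_n}{n\Delta}\Big)^2
=\frac tn\Big(1+o(1)+O\Big(\frac{|\log(n/t)|}\Lambda\Big)\Big).
\]
So for each $\gamma\in(0,1/2)$ there is $\gamma'>0$ such that, eventually,
$b_n\le(1-\gamma')n\Delta$ for $n\ge(1+\gamma)t$, and
$b_n\ge n\Delta+\gamma't\Delta$ for $t_1\le n\le(1-\gamma)t$. By
\eqref{eq:hoeff},
\[
\P_p(T>n)\le e^{-2\gamma'^2n\Delta^2}\quad(n\ge(1+\gamma)t),\qquad
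\P_p(T\le(1-\gamma)t)\le e^{-2\gamma'^2t\Delta^2}.
\]
It follows that $\E_p|T/t-1|\to0$ and $\P_p(T=t_1)\le e^{-\Lambda/C}$.

Let $m=\lfloor t/\Lambda^5\rfloor$ and $A=\{\tau>m\}$. On $\{T>t_1\}$ we
have $0\le Y_T\le b_{T-1}+1$, and hence
\[
\frac{Y_T^2}{2\sigma^2T}\le\Gamma_t+\eta+C|T/t-1|+o(1)
\]
with a non-random $o(1)$. By the Cauchy--Schwarz inequality,
$\E_p(Y_T^2/T;T=t_1)=O(\Lambda)\P_p(T=t_1)^{1/2}\to0$. Substituting
$Y_T=T\Delta+Z_T$, we arrive at
\begin{equation}\label{eq:three}
\frac{\Delta^2}{2\sigma^2}\E_p(T;A)+\frac\Delta{\sigma^2}\E_p(Z_T;A)
+\frac1{2\sigma^2}\E_p\Big(\frac{Z_T^2}T;A\Big)
\le\P_p(A)(\Gamma_t+\eta)+o(1).
\end{equation}
The second term is $O(\Delta\sqrt m)=o(1)$, because
$\E_p(Z_T;A)=\E_p(Z_m;A)$. For the third term, Wald's identity gives
$\E_p(Z_T-Z_t)^2=p(1-p)\E_p|T-t|=o(t)$. Together with $T\ge t/2$, $T/t\to1$
in probability and $\E_pZ_t^4=O(t^2)$, this shows that
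$Z_T/\sqrt T-(Z_t-Z_m)/\sqrt t\to0$ in $L^2$. As $Z_t-Z_m$ is independent
of $A$, the third term is $\P_p(A)/2+o(1)$.

Now $\tau\le m+T1_A$, $mI\to0$ and $\Delta\Lambda\to0$, so
\eqref{eq:three} gives $W(p)\le\P_p(A)(\Gamma_t-\frac12+\eta)+o(1)$. By
regularity, $\epsilon_t-\epsilon_m=O(\Lambda^{5c}e^{-\Lambda})$. Therefore
\eqref{eq:pinsker} and \eqref{eq:unspent} give
$\P_p(A)\le1-2\epsilon_t+o(1/\Lambda)$. As $\eta$ is arbitrary, (b)
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:upper}]
(a) Regard $\lambda_x$ as a function of a real variable. Differentiating
the first summand in \eqref{eq:star} shows that the increments
$\delta_j^*$ satisfy
\[
\delta_j^*\ge d(j),\qquad
d(x)=\frac{\epsilon}{2(ek+x)e^{\lambda_x}(1+\lambda_x)^2}.
\]
In particular $\log\delta_j^*=o(j)$, so the risk is at most $\epsilon$. The
function $d$ is decreasing, and $x^4d(x)$ is increasing. Let
\begin{equation}\label{eq:ystar}
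y^*=k+v+2\log v+\tfrac12\log(k+v)\le4(k+v),\qquad t=y^*/I.
\end{equation}
Then $k\le Ct$ and $t/k\le2(1+v)e^{2u}$, whence $\lambda_t\le v+C$.
Consequently
\[
d(t)\ge\frac{\epsilon e^{-v}}{Ctv^2}\ge\frac{\sqrt{y^*}\,e^{-y^*}}{Ct}.
\]
Lemma~\ref{le:uniform} with $c=4$ and $m=0$ gives $W(p)\le y^*+Ch$. It
remains to note that $k+v\le2kv$.

(b) Differentiating both summands in \eqref{eq:star} gives
\eqref{eq:rate}. Any spending sequence with positive increments that
satisfies \eqref{eq:rate} is regular, and has
\[
\Lambda_n=\log\log n+2\log\log\log n+\log2+o(1),\qquad
1-2\epsilon_n=q+\frac{q+o(1)}{\log\log n}.
\]
For $t=\lceil v/I\rceil$ we have $\log\log t=v+\log2+o(1)$, so
$\Lambda_t=v+2\log v+\log4+o(1)\sim tI$. Proposition~\ref{pr:reg}(b) gives
\[
W(p)\le q\big(v+\tfrac52\log v+\log4-\tfrac12\log(4\pi e)+1\big)+o(1),
\]
which is the assertion.
\end{proof}

For the lower bounds we use, on $\{0<\tau<\infty\}$, the function
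\[
\psi(p)=\sqrt{\frac\tau{2\pi\sigma^2}}\,
\exp\Big(-\frac{(S_\tau-\tau p)^2}{2\sigma^2\tau}\Big),
\]
which is a probability density in $p$ on the real line. The argument is a
variant of the method of mixtures \citep{Robbins}, with $\psi$ in the role
of the posterior density. Suppose that $\E_p\tau<\infty$ and $t>0$, and
that $B=\{\tau\ge t\}$ has positive probability. A change of measure,
Jensen's inequality and Wald's second identity give
\begin{equation}\label{eq:jensen}
\begin{split}
\E_\alpha(\psi(p);t\le\tau<\infty)&=\E_p(e^{-\ell_\tau}\psi(p);B)\\
&\ge\P_p(B)\sqrt{\frac t{2\pi\sigma^2}}\,
\exp\left(-\frac{\E_p(\ell_\tau;B)+p(1-p)W(p)/(2\sigma^2tI)}{\P_p(B)}\right).
\end{split}
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:char}(a)]
Since $W\ge0$, the hypothesis forces $g\ge C_0^{8/9}$. By choosing $C_0$
large we may thus assume that $g$ is as large as we please. Below, $C$ and
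the implied constants do not depend on $C_0$. Let
\[
m(u)=e^{2u}g(u)^{-6},\qquad \bar Q(u)=\P_\alpha(\tau>m(u)),\qquad
\nu(p)=\E_\alpha(\psi(p);m(u)<\tau<\infty).
\]
The function $m$ is increasing because $g>3c$, and $q\le\bar Q\le1$ by
\eqref{eq:q}. Fix $p$ with $u\ge u_1$, drop the argument $u$, and put
$G=g/\bar Q$. We claim that
\begin{equation}\label{eq:claim}
\nu(p)\ge\frac{F(g,\bar Q)}{2\Delta}
=\frac{\bar Q}\Delta\sqrt{\frac G{\pi e}}\,e^{-G}.
\end{equation}
Let $t=(G-G^{7/8})/I$, so that $1<t/m\le Cg^7$, and let
$\beta=\P_p(m<\tau<t)$.

Suppose first that $\beta\ge g^{-3}$. Applying \eqref{eq:hoeff} on each of
the blocks $(2^im,2^{i+1}m]$ shows that the probability that
$|Z_n|>g^{1/4}\sqrt n$ for some $n\in(m,t]$ is at most
$Ce^{-\sqrt g}\log g\le g^{-3}/2$. So with $\P_p$-probability at least
$g^{-3}/2$ we have $m<\tau<t$ and $|Z_\tau|\le g^{1/4}\sqrt\tau$. On this
event
\[
\ell_\tau+\frac{Z_\tau^2}{2\sigma^2\tau}\le G-G^{7/8}+Cg^{3/4},\qquad
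\sqrt\tau\ge\frac1{g^3\Delta}.
\]
Hence $\nu(p)\ge(Cg^6\Delta)^{-1}\exp(-G+G^{7/8}-Cg^{3/4})$, which implies
\eqref{eq:claim} for large $g$.

Now suppose that $\beta<g^{-3}$, and let $B=\{\tau\ge t\}$. By
\eqref{eq:pinsker}, $\P_p(B)=\bar Q+O(g^{-3})$. Since $\E_pZ_\tau=0$, the
Cauchy--Schwarz inequality and Wald's second identity give
\[
|\E_p(Z_\tau;B)|\le|\E_p(Z_\tau;\tau\le m)|+|\E_p(Z_\tau;m<\tau<t)|
\le\sqrt m+\sqrt{\beta t}.
\]
Thus $\E_p(\ell_\tau;B)\le W(p)+O(1/g)$. Put $\zeta=\Delta+g^{-1/8}$, so
that $W(p)\le g-C_0\zeta$. Then
\[
\frac{p(1-p)W(p)}{2\sigma^2tI}\le\frac{\bar Q}2+O(\zeta),\qquad
\frac t{2\pi\sigma^2}=\frac G{\pi\Delta^2}\,e^{O(\zeta)}.
\]
Inserting these estimates into \eqref{eq:jensen} yields
\[
\nu(p)\ge\frac{\bar Q}\Delta\sqrt{\frac G\pi}\,
\exp\big(-G-\tfrac12+C_0\zeta-C\zeta\big).
\]
This proves \eqref{eq:claim} if $C_0\ge C$.

Integrate \eqref{eq:claim} over $0<|p-\alpha|\le e^{-u}$. Since $m$ is
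increasing and $\psi$ is a probability density, Fubini's theorem and
\eqref{eq:q} give
\begin{equation}\label{eq:integrate}
\int_u^\infty F(g(s),\bar Q(s))\,ds\le\P_\alpha(m(u)<\tau<\infty)
\le\bar Q(u)-q\qquad(u\ge u_1).
\end{equation}
The function $F$ is increasing in its second argument. Therefore the
iterates $Q_0=q$, $Q_{i+1}(u)=q+\int_u^\infty F(g(s),Q_i(s))\,ds$ increase
and are bounded by $\bar Q$. By monotone convergence their limit solves
\eqref{eq:budget}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:char}(b) and (c)]
Let $Q$ solve \eqref{eq:budget}, and put $f=F(g,Q)$, $G=g/Q$ and
$R=Q-q$. Then $R'=-f$ and $R\le2\epsilon$. As $gf$ is bounded, $G$ and
$\log f$ are Lipschitz with constant $C$. It follows that $f\le CR$. In
particular $f(u)\to0$, and so $g(u)\to\infty$. Let
$N(u)=2\sigma^2e^{2u}g(u)/q$. Almost everywhere,
$(\log N)'=2+g'/g\in[1,3]$. Let $x_1=N(u_1)$, let $s(x)$ be the inverse of
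$N$ for $x\ge x_1$, and put $s(x)=u_1$ for $x<x_1$.

(c) Define $\epsilon_n$ by $1-2\epsilon_n=Q(s(n))$ for large $n$, and
complete this to a strictly increasing spending sequence. Since
$xs'(x)\to1/2$, we have $n\delta_n\sim f(s(n))/4$, so the sequence is
regular. For $t=\lceil N(u)\rceil$,
\[
\Lambda_t=\log\frac{4q}{f(u)}+o(1)
=G-\tfrac12\log G+\tfrac12\log(4\pi e)+o(1)\sim tI.
\]
Hence $\Gamma_t-\frac12=G+o(1)$. As $1-2\epsilon_t\le Q(u)$,
Proposition~\ref{pr:reg}(b) gives $W(p)\le QG+o(1)=g(u)+o(1)$.

(b) Use the spending sequence
\[
\epsilon_n=\frac{\epsilon_n^*+\epsilon}2-\frac{r(n)}8,\qquad
r(x)=R(s(x))\max(1,2-x/x_1)\le4\epsilon.
\]
Almost everywhere, $-r'(x)\ge f(s(x))/(C\max(x,x_1))$. Fix $p$ with
$u\ge u_1$ and let $t=G/I$, which is within a factor $C$ of $N(u)\ge x_1$.
Since $|s(x)-u|\le|\log(x/t)|+C$, we get
\[
-r'(x)\ge\frac{f(u)}{Ct}\min(1,t/x)^C\qquad(x\ge t/8).
\]
So Lemma~\ref{le:uniform} applies with $y=G$. As $h\le C$ for $u\ge u_0$,
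\begin{equation}\label{eq:Gbound}
W(p)\le G\,\P_p(\tau>m)+C\qquad(0\le m\le1/(2I)).
\end{equation}
Since $\delta_n\ge\delta_n^*/2$, the proof of Theorem~\ref{th:upper}(a)
also gives $W(p)\le y^*+C$. By \eqref{eq:ystar} we may therefore assume
that $g\le4(k+v)$.

If $v\le k$, or if $v$ is bounded by a constant, then
$G-g\le4\epsilon g\le C$, and \eqref{eq:Gbound} with $m=0$ suffices.
Otherwise $v$ is large, $k<v$ and $g\le8v$. Take
$m=\lfloor1/(2Ig^2)\rfloor$. Then $m\ge e^u$, $\lambda_m\ge v/2$ and
$m\ge N(u)/(Cg^3)$. By \eqref{eq:pinsker} and \eqref{eq:unspent},
\[
\P_p(\tau>m)\le q+(\epsilon-\epsilon_m^*)+r(m)/4+C/g.
\]
Here $\epsilon-\epsilon_m^*\le q/(2\lambda_m)\le C/g$. Moreover
$u-s(m)\le3\log g+C$, so
\[
r(m)/4\le R(s(m))\le R(u)+Cg^Cf(u)\le R(u)+C/g.
\]
Thus $\P_p(\tau>m)\le Q(u)+C/g$, and \eqref{eq:Gbound} gives
$W(p)\le g(u)+C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
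(a) We may assume that $k$ is large and that $W$ is integrable. For $p$
with $W(p)<\infty$, let $t=k/(4I)$ and $B=\{\tau\ge t\}$. A change of
measure, \eqref{eq:q} and Kolmogorov's inequality give
\[
1-\P_p(B)\le2\epsilon e^{k/2}+\P_p\Big(\max_{n\le t}\ell_n>k/2\Big)\le C/k.
\]
Also $\E_p(\ell_\tau;B)\le W(p)+\E_pe^{-\ell_\tau}\le W(p)+1$. So by
\eqref{eq:jensen}, the function $\nu(p)=\E_\alpha(\psi(p);0<\tau<\infty)$
satisfies
\[
\log\nu(p)\ge\tfrac12\log k-C-(1+C/k)W(p).
\]
On the other hand,
$\int_0^1\log\nu\le\log\int_0^1\nu\le\log(2\epsilon)$. Hence
$(1+C/k)\int_0^1W\ge k+\frac12\log k-C$, which implies (a).

(b) Suppose the assertion is false. Write $z=\log u$. By
Theorem~\ref{th:char}(a) there is $\gamma>0$ such that
\[
g(u)=q\big(z+\tfrac52\log z+D\big),\qquad D=\tfrac12\log(4e/\pi)-\gamma,
\]
is affordable on some half-line. Let $Q$ solve \eqref{eq:budget}, so that
$Q>q$ and $Q\to q$. Put $x=z(Q-q)/q>0$ and $y=xq/Q=z(1-q/Q)$. For large $u$
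we have $g\ge qz$ and $g/Q\le z+\frac52\log z+D-y$. Therefore
\[
\frac{z^2u\,F(g,Q)}q\ge\frac2{\sqrt{\pi e}}\,e^{y-D}=e^\gamma e^{y-1}.
\]
For large $u$ we also have $x\le e^{\gamma/2}y\le e^{\gamma/2}e^{y-1}$. As
a function of $w=\log z$, the quantity $x$ thus satisfies
\[
\frac{dx}{dw}=x-\frac{z^2u\,F(g,Q)}q
\le-(e^\gamma-e^{\gamma/2})e^{y-1}\le-\frac{e^\gamma-e^{\gamma/2}}e
\]
for all large $w$. This is incompatible with $x>0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem[Agrawal et al.(2026)]{ARR}
Agrawal, S., Ram, A., and Ramdas, A. (2026). On stopping times of power-one
sequential tests: tight lower and upper bounds. arXiv:2504.19952.

\bibitem[Cheng et al.(2006)]{CCCS}
Cheng, L., Chen, X., Chadam, J., and Saunders, D. (2006). Analysis of an
inverse first passage problem from risk management.
\emph{SIAM J. Math. Anal.}, 38:845--873.

\bibitem[Ding et al.(2020)]{DGH}
Ding, D., Gandy, A., and Hahn, G. (2020). A simple method for implementing
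Monte Carlo tests. \emph{Comput. Statist.}, 35:1373--1392.

\bibitem[Farrell(1964)]{Farrell}
Farrell, R. H. (1964). Asymptotic behavior of expected sample size in
certain one sided tests. \emph{Ann. Math. Statist.}, 35:36--72.

\bibitem[Fellouris and Tartakovsky(2012)]{FT}
Fellouris, G. and Tartakovsky, A. G. (2012). Nearly minimax one-sided
mixture-based sequential tests. \emph{Sequential Anal.}, 31:297--325.

\bibitem[Gandy(2009)]{Gandy}
Gandy, A. (2009). Sequential implementation of Monte Carlo tests with
uniformly bounded resampling risk.
\emph{J. Amer. Statist. Assoc.}, 104:1504--1511.

\bibitem[Hoeffding(1963)]{Hoeffding}
Hoeffding, W. (1963). Probability inequalities for sums of bounded random
variables. \emph{J. Amer. Statist. Assoc.}, 58:13--30.

\bibitem[Jennen and Lerche(1982)]{JL}
Jennen, C. and Lerche, H. R. (1982). Asymptotic densities of stopping times
associated with tests of power one.
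\emph{Z. Wahrsch. Verw. Gebiete}, 61:501--511.

\bibitem[Lai(1977)]{Lai}
Lai, T. L. (1977). Power-one tests based on sample sums.
\emph{Ann. Statist.}, 5:866--880.

\bibitem[Lan and DeMets(1983)]{LD}
Lan, K. K. G. and DeMets, D. L. (1983). Discrete sequential boundaries for
clinical trials. \emph{Biometrika}, 70:659--663.

\bibitem[Orabona(2026)]{Orabona}
Orabona, F. (2026). Optimal priors for betting tests with bounded payoffs:
an exact expected-time characterization. arXiv:2610.25821.

\bibitem[Pollak(1978)]{Pollak}
Pollak, M. (1978). Optimality and almost optimality of mixture stopping
rules. \emph{Ann. Statist.}, 6:910--916.

\bibitem[Robbins(1970)]{Robbins}
Robbins, H. (1970). Statistical methods related to the law of the iterated
logarithm. \emph{Ann. Math. Statist.}, 41:1397--1409.

\bibitem[Robbins and Siegmund(1973)]{RS73}
Robbins, H. and Siegmund, D. (1973). Statistical tests of power one and the
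integral representation of solutions of certain partial differential
equations. \emph{Bull. Inst. Math. Acad. Sinica}, 1:93--120.

\bibitem[Robbins and Siegmund(1974)]{RS74}
Robbins, H. and Siegmund, D. (1974). The expected sample size of some tests
of power one. \emph{Ann. Statist.}, 2:415--436.
\end{thebibliography}

\end{document}
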